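\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathfrak G}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title[Metrizable semi-regular and coalescent extensions]{Metrizable semi-regular and coalescent extensions of minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


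\begin{abstract}
We show that every infinite metrizable minimal flow of a countable group has a metrizable, almost two-to-one, minimal extension which is both semi-regular and coalescent. For countable groups this answers a question of Zucker. The number two cannot be lowered, and the statement is false for uncountable groups. We also determine the countable groups which occur as the (virtual) automorphism group of a minimal flow of a given countable group.
\end{abstract}

\maketitle

\section*{Introduction}

A minimal flow $(X,T)$ is described, up to proximal extensions, by its Ellis group $A$, a subgroup of a universal group $G$. Guided by Mackey's virtual subgroups, Auslander and Glasner \cite{AG} named $N_G(A)/A$ the group of \emph{virtual automorphisms} of $X$. They called $X$ \emph{semi-regular} (SR) when all of these are actual automorphisms. They proved that distal flows and the Morse flow are SR, and that every minimal flow has a proximal extension which is SR. Kellendonk and Yassawi \cite{KY} then showed that bijective substitution shifts are SR (see also \cite{KY2}).

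The extension of \cite{AG} need not be metrizable when $X$ is. Indeed, a Sturmian flow has no metrizable SR proximal extension. There is a similar difficulty with \emph{coalescence}, the property that all endomorphisms are invertible. The universal minimal flow is coalescent, and Zucker asked whether a metrizable minimal flow always has a metrizable coalescent extension \cite[Section 8, Question 3]{AG}.

Here we show that for countable $T$ both properties can be obtained at once, by an extension which is as small as possible.

\begin{quote}
\emph{Every infinite metrizable minimal flow of a countable group has a metrizable almost two-to-one extension which is SR and coalescent} (Theorem \ref{main}).
\end{quote}

The Sturmian flows show that ``two'' cannot be replaced by ``one''. Countability is needed as well: in Section \ref{sec-unc} we find a metrizable minimal flow of an uncountable group which has no metrizable SR extension at all. We do not settle Zucker's question for uncountable groups.

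The same construction lets us prescribe the automorphism group (Theorem \ref{select}). Large automorphism groups of minimal flows were constructed in \cite{CP} and \cite{GTWZ}, and Zucker \cite{Z} showed that every countable group \emph{embeds} in the automorphism group of a minimal flow of any countably infinite group. Combining our construction with a theorem of Frisch, Seward and Zucker \cite{FSZ}, we determine the countable groups which are \emph{isomorphic} to a (virtual) automorphism group (Corollary \ref{realize}). For infinite $\Z$-flows they are the groups with a central element of infinite order. This answers Question 5 of \cite{AG} when both groups are countable.

Our model is the treatment of the Morse flow in \cite{AG}, where a $\Z_2$-cocycle over an almost one-to-one extension destroys the unwanted self-joinings. For a general base there may be continuum many self-joinings to destroy, and this is the main difficulty. We build the cocycle along an increasing sequence of finite equivalence relations, as in the generic hyperfiniteness theorem of \cite{SWW}. The use of a random local choice and a union bound, in order to control all pairs of points at once, is inspired by \cite{FTVF}.

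\section{Notation and basic facts}\label{sec-basic}

Throughout, $T$ is a discrete group with identity $e$, and an \emph{extension} of a minimal flow is assumed to be minimal. For the general theory we refer to \cite{A88} and \cite{Gl76}.

Fix a minimal left ideal $M$ of $\beta T$ and an idempotent $u\in M$, and let $G=uM$. The Ellis group of a minimal flow $X$ with base point $x_0=ux_0$ is $A=\GG(X,x_0)=\{g\in G: gx_0=x_0\}$. Besides the normalizer $N_G(A)$ we use the semigroup
$$N'_G(A)=\{h\in G: A\subseteq hAh^{-1}\}.$$
The flow is SR if for every $h\in N_G(A)$ some automorphism sends $x_0$ to $hx_0$. Equivalently, every minimal subset of $X\times X$ whose two projections are proximal is the graph of an automorphism. So the property does not depend on $u$ or $x_0$. We may take any point of $X$ as $x_0$, and choose $u$ afterwards.

We will use the following facts.

\begin{enumerate}
\item[(F1)] If $w=uw$ is a point of any flow, then its orbit closure is minimal, and the points of this orbit closure fixed by $u$ are the points $gw$, $g\in G$.
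\item[(F2)] A homomorphism $Y\to X$ of pointed minimal flows is proximal iff the two Ellis groups coincide. It is then injective on $uY$. If some fiber is a singleton, then the homomorphism is called \emph{almost one-to-one}, and it is proximal.
\item[(F3)] Under a homomorphism of minimal flows, the preimage of a dense $G_\delta$ set is a dense $G_\delta$ set.
\item[(F4)] Every endomorphism of $X$ sends $x_0$ to $hx_0$ for some $h\in N'_G(A)$, and is determined by this value. For an automorphism, $h\in N_G(A)$ \cite[Proposition 2.1]{AG}. Hence an SR flow with $N'_G(A)=N_G(A)$ is coalescent.
\item[(F5)] There is a smallest SR proximal extension $X_{SR}$ of $X$, and $\Aut(X_{SR})\cong N_G(A)/A$. It is metrizable if $X$ is metrizable and $N_G(A)/A$ is countable \cite[Theorem 6.1, Remark 6.2]{AG}.
\end{enumerate}

\begin{lem}\label{cont}
Let $X$ be a metrizable minimal flow. Let $\mathcal F$ be a countable $T$-invariant family of functions, each taking finitely many values and each defined and locally constant on a dense open subset of $X$. Let $X_0$ be the intersection of their domains. Then there is a metrizable extension $\theta:X'\to X$ such that every point of $X_0$ has a single preimage, and $f\circ\theta$ extends continuously to $X'$ for every $f\in\mathcal F$.
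\end{lem}

\begin{proof}
Let $X'$ be the closure of $\{(x,(f(x))_{f\in\mathcal F}):x\in X_0\}$. The group $T$ acts on the first coordinate and permutes the others. By local constancy, the coordinate $f$ equals $f\circ\theta$ wherever the latter is defined. So the fibers over $X_0$ are singletons. These points are dense in $X'$ and belong to every minimal subset, so $X'$ is minimal.
\end{proof}

When we apply this lemma to the indicator $1_O$ of an open set, we take its domain to be the complement of the boundary of $O$.

\section{Tidy flows and inner automorphisms}\label{sec-tidy}

In Sections \ref{sec-tidy}--\ref{sec-select} the group $T$ is countable.

\begin{defn}
A minimal flow $X$ is \emph{tidy} if $X$ is a Cantor set and $\{x: tx=x\}$ is clopen for every $t\in T$.
\end{defn}

A free minimal action on the Cantor set is tidy. The next lemma is a version of Frol\'ik's theorem on fixed point sets in extremally disconnected spaces.

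\begin{lem}\label{tidy}
Every infinite metrizable minimal flow $X$ has a tidy almost one-to-one extension.
\end{lem}

\begin{proof}
For $t\in T$ let $P_t$ be a maximal open set with $P_t\cap tP_t=\emptyset$. By maximality, every point moved by $t$ lies in the closure of $P_t\cup tP_t\cup t^{-1}P_t$. Apply Lemma \ref{cont} to the translates of the indicators of the sets $P_t$ and of the members of a countable base. The extended functions separate the points of $X'$, so $X'$ is a Cantor set.

Let $f$ be the extension of $1_{P_t}$, and let $C\subseteq X'$ be the clopen set where $f(t^{-1}x)=f(x)=f(tx)$. Clearly $t$ has no fixed point outside $C$. A point of $C$ lying over $X_0$ projects outside the closure of $P_t\cup tP_t\cup t^{-1}P_t$, and so it is fixed by $t$. Such points are dense in $C$, so $C$ is the set of fixed points of $t$.
\end{proof}

\begin{defn}
A pair $(x,x')$ is \emph{bounded} if there is a finite $E\subseteq T$ with $sx'\in Esx$ for all $s\in T$. An automorphism $\iota$ is \emph{inner} if there is a finite $E\subseteq T$ with $\iota x\in Ex$ for all $x$.
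\end{defn}

The two points of a bounded pair lie on one orbit. The inner automorphisms form a countable normal subgroup $\Inn(X)$ of $\Aut(X)$. If $T$ is abelian, they are just the elements of $T$.

If $X$ is tidy, an inner automorphism has the form $x\mapsto t(x)x$ with $t(x)$ locally constant. Indeed, the closed set $\{x:\iota x=tx\}$ has the closed complement $\bigcup_{s\in E}\{x:\iota x=sx\ne tx\}$.

\begin{lem}\label{bounded}
Let $(x,x')$ be a bounded pair in a tidy flow $X$, with orbit closure $L$.
\begin{enumerate}
\item The set $L$ is minimal, and its projections are finite-to-one and distal.
\item If $x,x'\in uX$ and $\GG(X,x)\subseteq\GG(X,x')$, then $x'=\iota x$ for an inner automorphism $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $L\subseteq\{(y,ty):y\in X,\ t\in E\}$ with $E$ finite, so the fibers are finite. The sets $\{y:ty\neq t'y\}$ are compact, so distinct points in a fiber of either projection are uniformly separated. Thus the projections are distal. Choose an idempotent $v\in M$ with $vx=x$. Then $v(x,x')$ is proximal to $(x,x')$ and lies in the same fiber, so it equals $(x,x')$. Hence $L$ is minimal.

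(2) The first projection is distal, and by (F2) it is proximal. So $L$ is the graph of an endomorphism $\iota$ with $\iota y\in Ey$ for all $y$. We must show that $\iota$ is injective.

The map $y\mapsto\Stab_T(y)\in 2^T$ is continuous, so its image is compact and has a maximal element under inclusion. Since $\Stab_T(y)\subseteq\Stab_T(\iota y)$ for all $y$, equality holds at some point. It then holds on a nonempty closed invariant set, hence everywhere.

Now suppose that $\iota y=\iota y'=w$, and write $w=ty=t'y'$. Then $tw=\iota w=t'w$. So $t^{-1}t'$ fixes $\iota y'$, and therefore fixes $y'$. This gives $ty'=t'y'=ty$, so $y=y'$.
\end{proof}

\section{A cocycle which is independent along joinings}\label{sec-cocycle}

In this section $X$ is a tidy flow, $K$ is a nontrivial finite group, and $\Omega\subseteq X$ is a countable invariant set containing the base point $x_0$.

For a continuous cocycle $c:T\times X'\to K$, the flow $X'\times_cK$ is defined by $t(x,k)=(tx,c(t,x)k)$. The group $K$ acts on it by automorphisms, from the right.

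\begin{prop}\label{key}
There are a metrizable almost one-to-one extension $X'$ of $X$ and a continuous cocycle $c:T\times X'\to K$ such that $Y=X'\times_cK$ is minimal and, with $\pi:Y\to X$ the projection, the following hold.
\begin{enumerate}
\item $\Stab_T(y)=\Stab_T(\pi y)$ for every $y\in Y$.
\item Let $(y_i)_{i\in I}$ be a possibly empty family in $uY$ whose images $a_i=\pi y_i$ lie on distinct orbits in $\Omega$, and let $b\in\Omega\cap uX$. Let $y\in uY$ be such that no pair $(\pi y,a_i)$ is bounded. Then the orbit closure of
$$\big((y_i)_{i\in I},\,b,\,y\big)\in Y^I\times X\times Y$$
is invariant under the action of $K$ on the last coordinate.
\end{enumerate}
\end{prop}

Note that $y$ is not restricted to a countable set. The proof takes up the rest of the section.

\begin{defn}
A \emph{tiling} is an equivalence relation $R$ on $X$ such that $R\subseteq\{(x,tx):x\in X,\ t\in E\}$ for some finite $E\subseteq T$, and $\{x:(x,tx)\in R\}$ is clopen for every $t\in T$. We write $[C]_R$ for the saturation of a set $C$.

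A \emph{pattern} is a pair $(R,f)$, where $R$ is a tiling and $f:X\to K$ is continuous. A pattern $(R',f')$ \emph{refines} $(R,f)$ if $R\subseteq R'$ and $f'=fg$ with $g$ constant on $R$-classes.
\end{defn}

Equality is a tiling, because $X$ is tidy. Statements such as $sx=tx$, $(sx,tx)\in R$ and $f(tx)=k$ are locally constant in $x$. In particular, if $F,E_0\subseteq T$ are finite and $[Fx]_R=E_0x$, then $[Fy]_R=E_0y$ for all $y$ near $x$.

Also, for finite $D\subseteq T$, every small enough neighborhood $U$ of a point satisfies
\begin{equation}\label{small}
Dy\cap Dy'=\emptyset\quad\text{for distinct }y,y'\in U.
\end{equation}
This is because each element of $D^{-1}D$ either fixes $U$ pointwise or moves it off itself.

\begin{lem}\label{tools}
Let $R$ be a tiling.
\begin{enumerate}
\item Let $U$ be clopen, and let $y\mapsto\Theta(y)$ be a locally constant choice of finite subsets of $T$ such that the sets $[\Theta(y)y]_R$, $y\in U$, are pairwise disjoint. Turning each of these sets into a single class gives a tiling.
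\item Let $\Phi$ be a finite set, and $Z$ a finite saturated set disjoint from $T\Phi$. There is a tiling $R'\supseteq R$ in which the points of $Z$ keep their classes, and any two points of $\Phi$ on one orbit are equivalent.
\item Let $g:X\to K$ be continuous and constant on classes. Let $\Phi$ be a finite saturated set, and $C$ a closed set disjoint from $\Phi$. We can change $g$ off $C$, keeping it continuous and constant on classes, so that it takes prescribed values on the classes in $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Split $U$ into finitely many clopen pieces on each of which $[\Theta(y)y]_R=E_0y$ for a fixed finite $E_0$. Both conditions in the definition of a tiling are then immediate.

(2) To join $x$ and $tx$, apply (1) with $\Theta=\{e,t\}$ and with $U$ a neighborhood of $x$. By \eqref{small}, if $U$ is small then the sets to be merged are disjoint. They also miss $Z$. Repeat this finitely many times.

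(3) The saturation of a small clopen neighborhood of a point of $\Phi$ is clopen, and it misses $C$ and the other classes in $\Phi$. Redefine $g$ to be constant on it.
\end{proof}

\begin{defn}
A \emph{task} $\tau=(a_1,\dots,a_r;S,V,F)$ consists of $r\ge0$ points on distinct orbits in $\Omega$, a set $S\subseteq T$, a clopen set $V\subseteq X$, and a finite set $F\subseteq T$ containing $e$. For $x\in X$ put
$$S_x=\{t\in S:tx\in V\}.$$
The point $x$ is \emph{relevant} if $S_x$ meets $Fs$ for every $s\in T$. A pattern $(R,f)$ \emph{solves} $\tau$ at $x$ if there is a finite set $\Theta\subseteq S_x$ such that
\begin{enumerate}
\item[(a)] $\Theta x$ lies in one $R$-class, and $f(\Theta x)=K$;
\item[(b)] for each $i$, the set $\Theta a_i$ lies in one $R$-class, and $f$ is constant on it.
\end{enumerate}
\end{defn}

The set of relevant points is closed. If a pattern solves $\tau$ at $x$, then so does every refinement.

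Fix a point $z\in X\setminus\Omega$. We will keep the classes on its orbit finite forever, in order to leave room for later choices.

Let $\Xi(\tau,R)$ be the set of points $x$ such that, for some $i$, the pair $(x,a_i)$ is bounded and its orbit closure meets $\{z\}\times F^{-1}[Fz]_R$. By Lemma \ref{bounded}(1) there are only finitely many such orbit closures, and $\Xi(\tau,R)$ is finite.

\begin{lem}\label{stage}
Let $(R,f)$ be a pattern, $\tau$ a task, and $\mathcal N$ a neighborhood of $\Xi=\Xi(\tau,R)$. Let $Z\subseteq Tz$ be a finite saturated set containing $Fz$. Then $(R,f)$ has a refinement which solves $\tau$ at every relevant point outside $\mathcal N$, and in which the points of $Z$ keep their classes.
\end{lem}

\begin{proof}
Square brackets denote saturation under $R$.

\medskip
{\bf Step 1: a random choice.}
Let $P$ be a clopen neighborhood of a point outside $Tz$. By \eqref{small} we can take it so small that the sets $[Fp]$, $p\in P$, are pairwise disjoint and their union $\Sigma$ misses $Z$. Call these sets \emph{switches}. The set $\Sigma$ is clopen.

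By minimality there are a finite $D\subseteq T$ and a locally constant map $d:X\to D$ with $p(x):=d(x)x\in P$ for all $x$. The map $p$ is at most $|D|$-to-one. Fix $n$ with
\begin{equation}\label{union}
2n\,|D|\,|K|\,\big(1-1/|K|\big)^{n/|K|^r}<1 .
\end{equation}

Every orbit meets $P$ in an infinite set. So there are a nonempty clopen set $U$ and elements $t_1,\dots,t_n$ such that the sets $t_jU$ are disjoint subsets of $P$. Define $\rho:P\to U$ to be $t_j^{-1}$ on $t_jU$, and define it on the rest of $P$ by a locally constant choice of elements of $T$. The fibers of $\rho$ are finite and have at least $n$ points. Let $R_1\supseteq R$ be the tiling obtained, by Lemma \ref{tools}(1), by merging the switches which belong to each fiber.

Divide each fiber into \emph{teams} of between $n$ and $2n$ points. For $x\in X$, write the team of $p(x)$ as $C(x)x$, where $C(x)\subseteq T$ and $s\mapsto sx$ is injective on $C(x)$. These choices, and the remaining ones in this step, depend on finitely many locally constant data, and we make them in a locally constant way. In particular
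$$W=\bigcup_{x\in X}FC(x)$$
is a finite subset of $T$.

Call $x$ a \emph{client} of the team of $p(x)$ if $S_x$ meets $Fs$ for every $s\in C(x)$. Every relevant point is a client, and a team has at most $2n|D|$ clients. For a client $x$, pick one element $t\in S_x\cap Fs$ for each $s\in C(x)$. The resulting points $tx$ lie in distinct switches of the team. By the pigeonhole principle, we can keep a set $\Theta_x$ of at least $n/|K|^r$ of these elements on which $t\mapsto(f(ta_i))_{i\le r}$ is constant.

Give the switches of a team independent, uniformly distributed values $g_1\in K$. For a client $x$, the elements $f(tx)g_1(tx)$, $t\in\Theta_x$, are then independent and uniform. They fail to cover $K$ with probability at most $|K|(1-1/|K|)^{n/|K|^r}$. By \eqref{union}, some assignment works for all the clients of the team. Choose such assignments, and let $g_1$ be the identity of $K$ outside $\Sigma$.

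The function $g_1$ is continuous and constant on $R$-classes. For every client $x$ we have
\begin{equation}\label{default}
\begin{gathered}
\Theta_x\subseteq S_x\cap W,\qquad \Theta_xx\text{ lies in }\Sigma\text{ and in one }R_1\text{-class},\\
(fg_1)(\Theta_xx)=K,\qquad f\text{ is constant on each }\Theta_xa_i .
\end{gathered}
\end{equation}

\medskip
{\bf Step 2: finitely many points treated by hand.}
Multiplying $f$ by $g_1$ may spoil condition (b). We will therefore reset $g_1$ to the identity on the finite set
$$\Psi=[W\{a_1,\dots,a_r\}].$$
This will affect only points near the finite set $Q=W^{-1}\Psi$. Let $g_*$ be the (possibly discontinuous) function which is the identity on $\Psi$ and equals $g_1$ elsewhere. Let $Q'$ be the set of relevant points of $Q\setminus\Xi$.

\medskip
{\bf Claim:} For $x\in Q'$ and finite $\Phi\subseteq X$, there is $t\in S_x$ such that $tx\notin\Sigma$, the point $tx$ is not $R$-equivalent to any $ta_i$, and none of $tx,ta_1,\dots,ta_r$ is in $\Phi$.

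\medskip
We have $x\in Ta_j$ for a unique $j$. Write $[Fz]=E_0z$ with $E_0$ finite. Choose an open neighborhood $O$ of $z$ such that $[Fy]=E_0y$ and $Fy\cap\Sigma=\emptyset$ for all $y\in O$. For an open set $O'$ with $z\in O'\subseteq O$, let
$$T(O')=\{s\in T: sx\in O'\text{ and }sx,sa_1,\dots,sa_r\notin F^{-1}\Phi\}.$$

This set is syndetic. Indeed, let $D_1$ be a finite set such that every point is moved into $O'$ by some element of $D_1$. The orbit closure of any $(r+1)$-tuple contains a minimal set, and by (F3) this contains a tuple with no coordinate in the finite set $D_1^{-1}F^{-1}\Phi$. By compactness, there is a finite $D_2$ such that every tuple is moved off that set by some element of $D_2$. Then $D_1D_2s$ meets $T(O')$ for every $s\in T$.

Suppose that $sa_j\in F^{-1}E_0sx$ for all $s\in T(O)$. As $T(O)$ is syndetic, the pair $(x,a_j)$ is bounded. Letting $O'$ shrink to $z$, we see that its orbit closure meets $\{z\}\times F^{-1}E_0z$. Thus $x\in\Xi$, a contradiction.

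So there is $s\in T(O)$ with $sa_j\notin F^{-1}E_0sx$. Take $t\in S_x\cap Fs$. Then $tx\notin\Sigma$, and the points $tx$, $ta_i$ avoid $\Phi$. Moreover $[tx]\subseteq E_0sx$, while $ta_j\notin E_0sx$. For $i\neq j$ the point $ta_i$ is not on the orbit of $x$. This proves the claim.

\medskip
Apply the claim $|K|^{r+1}$ times to each $x\in Q'$. Each time, let $\Phi$ consist of $\Psi$ and the classes of all the points $tx$ and $ta_i$ obtained so far. The resulting classes $[tx]$ are pairwise distinct and miss $\Sigma\cup\Psi$. They contain no point $t'a_i$ with $t'$ one of the chosen elements.

For each $x\in Q'$, keep a set $\Theta'_x$ of $|K|$ of its chosen elements such that $fg_*$ is constant on each $\Theta'_xa_i$. By Lemma \ref{tools}(3), change $g_1$ into a function $g_2$ with
$$(fg_2)(\Theta'_xx)=K\qquad(x\in Q'),$$
without changing it on $\Sigma$ or on the sets $\Theta'_xa_i$.

By Lemma \ref{tools}(2), take a tiling $R'\supseteq R_1$ in which the points of $Z$ keep their classes, and in which each of the sets $\Theta'_xx$, $\Theta'_xa_i$ and $\Psi\cap Ta_i$ lies in one class.

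\medskip
{\bf Step 3: resetting on $\Psi$.}
For $x\in Q$ choose a clopen neighborhood $U_x$ as follows.
\begin{itemize}
\item If $x\in\Xi$, take $U_x\subseteq\mathcal N$.
\item If $x\notin\Xi$ and $x$ is not relevant, take $U_x$ with no relevant points.
\item If $x\in Q'$, take $U_x$ so small that $\Theta'_xU_x$ misses $\Psi$, and that every $y\in U_x$ satisfies $\Theta'_x\subseteq S_y$ and condition (a) for $\Theta'_x$ and the pattern $(R',fg_2)$.
\end{itemize}
Since $Q=W^{-1}\Psi$, the closed set
$$C=W\Big(X\setminus\bigcup_{x\in Q}U_x\Big)\ \cup\ \bigcup_{x\in Q'}\Theta'_xU_x\ \cup\ \bigcup_{x\in Q',\,i\le r}(\Theta'_xa_i\setminus\Psi)$$
misses $\Psi$. By Lemma \ref{tools}(3) there is a continuous function $g$, constant on $R$-classes, which is the identity on $\Psi$ and equals $g_2$ on $C$. Note that $g=g_*$ on every set $\Theta'_xa_i$. The pattern $(R',fg)$ refines $(R,f)$.

Let $y$ be a relevant point outside $\mathcal N$. If $y\in U_x$ for some $x\in Q$, then $x\in Q'$, and $\Theta'_x$ satisfies (a) and (b) at $y$. Otherwise $\Theta_yy\subseteq C\cap\Sigma$, where $g=g_1$, and $\Theta_ya_i\subseteq\Psi$, where $fg=f$. Then $\Theta_y$ satisfies (a) and (b) by \eqref{default}.
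\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Consider the countably many tasks in which
\begin{equation}\label{tasks}
S=\{t\in T:(ta_1,\dots,ta_r,tb)\in O\}
\end{equation}
for some $b\in\Omega$ and some clopen set $O\subseteq X^{r+1}$. List them as $\tau_1,\tau_2,\dots$, with each one occurring infinitely often. List as $(t_n,V_n)$ all pairs consisting of an element of $T$ and a nonempty clopen set. Let $F_1\subseteq F_2\subseteq\cdots$ be finite subsets of $T$, with $F_n$ containing the set $F$ of $\tau_n$.

Start with the pattern $(R_1,f_1)$ given by equality and a constant function. Given $(R_n,f_n)$, apply Lemma \ref{stage} to $\tau_n$, with $Z=[F_nz]_{R_n}$ and with $\mathcal N$ the $1/n$-neighborhood of $\Xi(\tau_n,R_n)$. Then use Lemma \ref{tools}(2) to join $x$ and $t_nx$ for some $x\in V_n\setminus Tz$, again keeping the classes in $Z$. This gives $(R_{n+1},f_{n+1})$.

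The classes of the points of $F_nz$ never change after stage $n$. So for each task $\tau$ the finite set $\Xi(\tau,R_n)$ is eventually constant. It follows that
\begin{equation}\label{solved}
\begin{gathered}
\text{if $x$ is relevant for $\tau$ and no pair $(x,a_i)$ is bounded,}\\
\text{then some $(R_n,f_n)$ solves $\tau$ at $x$.}
\end{gathered}
\end{equation}

For $(x,tx)\in R_n$ put
$$c(t,x)=f_n(tx)f_n(x)^{-1}.$$
This does not depend on $n$. The function $c(t,\cdot)$ is defined and locally constant on a dense open set. Let $X'$ and $X_0$ be given by Lemma \ref{cont} for these functions and their translates. The cocycle identity holds over $X_0$, hence on all of $X'$. Let $Y=X'\times_cK$.

On the clopen set of fixed points of $t$ in $X$, the function $c(t,\cdot)$ is the identity. So $t$ fixes all points of $Y$ above this set which lie over $X_0$, and by density it fixes all points above this set. This proves (1).

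For (2), it is enough to treat a finite set $I=\{1,\dots,r\}$, since a closed subset of a product is determined by its projections to finitely many coordinates. Let $w=(y_1,\dots,y_r,b,y)$, and let $L$ be its orbit closure, which is minimal by (F1). Let $J\subseteq X^{r+2}$ be the image of $L$. For $w'\in L$, let $\kappa(w')\in K^{r+1}$ be the list of its $K$-coordinates.

By (F3) there is a point $j\in J$ with all coordinates in $X_0$. The points of $L$ above $j$ differ only in their $K$-coordinates. Let $L_j\subseteq K^{r+1}$ be the set of values of $\kappa$ at these points. By compactness, $j$ has a clopen neighborhood $O\times V\subseteq X^{r+1}\times X$ such that $\kappa(w')\in L_j$ for all $w'\in L$ above $O\times V$.

Define $S$ by \eqref{tasks}, and let $x=\pi y$. Since $J$ is minimal, there is a finite $F\ni e$ such that $x$ is relevant for the task $(a_1,\dots,a_r;S,V,F)$. By \eqref{solved}, some $(R_n,f_n)$ solves this task at $x$, with a set $\Theta$.

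For $t\in\Theta$ the point $tw$ lies above $O\times V$, so $\kappa(tw)\in L_j$. For $t,t'\in\Theta$, the $K$-coordinate of $ty$ is $f_n(tx)f_n(t'x)^{-1}$ times that of $t'y$. So by (a) these coordinates cover $K$. In the same way, (b) shows that the $K$-coordinate of $ty_i$ does not depend on $t\in\Theta$. Hence $L_j\supseteq\{\kappa_0\}\times K$ for some $\kappa_0\in K^r$.

Thus, for each $k\in K$, the minimal set $L$ meets its image under the action of $k$ on the last coordinate. So it equals that image, which proves (2).

Taking $I=\emptyset$, we see that $Y$ has a $K$-invariant minimal subset. Therefore $Y$ is minimal.
\end{proof}

\section{Every metrizable minimal flow admits a metrizable extension which is SR and coalescent}\label{sec-main}

Let $X$ be tidy, and let $\Ga$ be a countable group with
$$\Inn(X)\le\Ga\le\Aut(X).$$
If $\ga\in\Ga$ agrees with some $t\in T$ on a nonempty open set, then $\ga$ is inner, since finitely many translates of that set cover $X$. So by Baire's theorem we can choose the base point $x_0$ such that $\ga x_0\in Tx_0$ only for inner $\ga\in\Ga$.

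Let $(\ga_i)_{i\in I}$ be representatives of $\Ga/\Inn(X)$, with $0\in I$ and $\ga_0$ the identity. The points $a_i=\ga_ix_0$ lie on distinct orbits, and they all have the Ellis group $B=\GG(X,x_0)$.

Let $K$ be a finite group and $H$ a proper subgroup. Let $\pi:Y\to X$ be given by Proposition \ref{key} with $\Omega=T\Ga x_0$. By part (1) of that proposition, an inner automorphism $\iota x=t(x)x$ lifts to the inner automorphism $\tilde\iota y=t(\pi y)y$ of $Y$. This lift commutes with $K$.

By (F2), the points of $uY$ above a point of $uX$ form one $K$-orbit. Choose $y_i\in uY$ above $a_i$, and define homomorphisms $\chi_i:B\to K$ by
$$gy_i=y_i\chi_i(g)\qquad(g\in B).$$
Put $\chi=(\chi_i)_{i\in I}:B\to K^I$ and $A=\chi^{-1}(H^I)$. Then $A$ is the Ellis group of the metrizable extension
$$Y_H=\overline{T\,(y_iH)_{i\in I}}\subseteq (Y/H)^I$$
of $X$.

\begin{prop}\label{normalizer}
With this notation:
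\begin{enumerate}
\item $N'_G(A)=N_G(A)$;
\item $N_G(A)x_0=\Ga x_0$;
\item $N_G(A)\cap B=\chi^{-1}(N_K(H)^I)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b\in\Omega\cap uX$. The pairs $(a_i,a_j)$ with $i\ne j$ are not bounded. By Proposition \ref{key}(2), the orbit closure of $((y_i)_{i\in I},b)$ is therefore invariant under the action of $K$ on each coordinate $i$. Being closed, it is invariant under $K^I$. By (F1),
\begin{equation}\label{onto}
\chi\big(B\cap\GG(X,b)\big)=K^I .
\end{equation}
In particular $\chi$ is onto, and (3) follows.

Now let $h\in N'_G(A)$. Then $A$ fixes the point $hy_0H$ of $Y/H$, and so it fixes $hx_0$. Suppose that no pair $(hx_0,a_i)$ is bounded, and take $k\in K\setminus H$. By Proposition \ref{key}(2) and (F1), some $g\in G$ fixes every $y_i$ and sends $hy_0$ to $hy_0k$. Then $g\in A$ and $g$ moves $hy_0H$, a contradiction.

So $(hx_0,a_i)$ is bounded for some $i$, and in particular $hx_0\in\Omega$. By \eqref{onto},
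$$B=(\ker\chi)\,\big(B\cap\GG(X,hx_0)\big).$$
Since $\ker\chi\subseteq A$ fixes $hx_0$, all of $B$ fixes $hx_0$. By Lemma \ref{bounded}(2), $hx_0=\iota a_i$ with $\iota$ inner. We have shown that $N'_G(A)x_0\subseteq\Ga x_0$.

Next let $h\in G$ be any element with $hx_0=\ga x_0$, where $\ga\in\Ga$. Then
$$ha_i=\ga_i\ga x_0=\iota_ia_{\sigma(i)},$$
where the $\iota_i$ are inner and $\sigma$ is a permutation of $I$. Hence $hy_i=\tilde\iota_i(y_{\sigma(i)})k_i$ for some $k_i\in K$. The stabilizer of $hy_iH$ in $G$ is therefore $\chi_{\sigma(i)}^{-1}(k_iHk_i^{-1})$. It follows that
$$hAh^{-1}=\chi^{-1}\Big(\prod_{j\in I}H_j\Big),$$
where each $H_j$ is a conjugate of $H$.

Since $\chi$ is onto and $H$ is finite, $A\subseteq hAh^{-1}$ holds only if every $H_j$ equals $H$. In that case $A=hAh^{-1}$, which proves (1). Finally, there is $g\in B$ such that $\chi_j(g)$ conjugates $H_j$ to $H$ for all $j$. Then $gh\in N_G(A)$ and $ghx_0=\ga x_0$, which proves (2).
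\end{proof}

\begin{thm}\label{main}
Let $T$ be countable, and let $X$ be an infinite metrizable minimal $T$-flow. Then $X$ has a metrizable extension $Y$ which is SR and coalescent, and which is a $\Z_2$ group extension of an almost one-to-one extension of $X$. The group $\Aut(Y)$ is countable, and it is generated by $\Z_2$ and the inner automorphisms.
\end{thm}

\begin{proof}
By Lemma \ref{tidy} we may assume that $X$ is tidy. Take $\Ga=\Inn(X)$, $K=\Z_2$ and $H$ trivial. Then $I=\{0\}$ and $Y_H=Y$.

Let $h\in N'_G(A)$. By Proposition \ref{normalizer}, $hx_0=\iota x_0$ with $\iota$ inner. So $hy_0=\tilde\iota(y_0)k$ for some $k\in K$, and the automorphism $y\mapsto\tilde\iota(y)k$ sends $y_0$ to $hy_0$. Thus $Y$ is SR. By (F4), every endomorphism of $Y$ is one of these automorphisms.
\end{proof}

\begin{remark}
A finite minimal flow is itself SR and coalescent. For infinite flows, the extension cannot in general be almost one-to-one, or even proximal. Indeed, for a Sturmian flow $X_{SR}$ is the nonmetrizable two circles flow \cite[Example 6.5]{AG}, and every SR proximal extension maps onto $X_{SR}$.
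\end{remark}

\section{The group of virtual automorphisms can be prescribed}\label{sec-select}

\begin{thm}\label{select}
Let $T$ be countable, let $X$ be tidy, and let $\Ga$ be a countable group with $\Inn(X)\le\Ga\le\Aut(X)$. Then $X$ has a metrizable extension $\hat X$ which is SR and coalescent, such that every automorphism of $\hat X$ covers an element of $\Ga$, and the resulting map $\Aut(\hat X)\to\Ga$ is an isomorphism.
\end{thm}

\begin{proof}
Let $K$ be the symmetric group on three letters and $H$ the stabilizer of a letter, so that $N_K(H)=H$. Let $\hat X=(Y_H)_{SR}$. Its Ellis group is $A$, so it is coalescent by Proposition \ref{normalizer}(1) and (F4).

By Proposition \ref{normalizer}(2), every automorphism of $\hat X$ covers an element of $\Ga$, and every element of $\Ga$ is covered. By Proposition \ref{normalizer}(3), $N_G(A)\cap B=A$, so only the identity covers the identity. Thus $N_G(A)/A\cong\Ga$ is countable, and $\hat X$ is metrizable by (F5).
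\end{proof}

Taking $\Ga=\Inn(X)$, and using Lemma \ref{tidy}, we obtain the following special case.

\begin{cor}
If $T$ is countable and abelian, then every infinite metrizable minimal $T$-flow has a metrizable SR extension whose only endomorphisms are the elements of $T$.
\end{cor}

For the next corollary we use the following theorem of Frisch, Seward and Zucker \cite[Theorem 2]{FSZ}. Given a countably infinite group $\Pi$ and countably many infinite normal subgroups, there is a free $\Pi$-flow on which each of these subgroups acts minimally. The flow they construct is a subflow of $(2^{\N})^{\Pi}$.

\begin{cor}\label{realize}
For countable groups $T$ and $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is isomorphic to the virtual automorphism group of an infinite minimal $T$-flow.
\item $\Lambda$ is isomorphic to the automorphism group of an infinite minimal $T$-flow.
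\item The center of some infinite quotient of $T$ embeds in the center of $\Lambda$.
\item $\Lambda$ is isomorphic to the automorphism group of an infinite metrizable minimal $T$-flow which is SR and coalescent.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (4) implies (1), and (1) implies (2) by (F5). Assume (2). The image of $T$ in the homeomorphism group of the flow is infinite. Its center consists of automorphisms which commute with all automorphisms. This gives (3).

Assume (3). Replacing $T$ by the quotient, we may identify the center of $T$ with a central subgroup of $\Lambda$. Let $\Pi$ be the corresponding central product. It contains $T$ and $\Lambda$ as commuting subgroups.

The centralizer in $T$ of a finite conjugacy class of $T$ has finite index in $T$, and it is normal in $\Pi$. One of these centralizers is $T$ itself. Let $X$ be a free Cantor $\Pi$-flow on which they all act minimally. As a $T$-flow $X$ is tidy, and $\Lambda\le\Aut(X,T)$.

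Let $x\mapsto t(x)x$ be an inner automorphism. By freeness, $t(sx)=st(x)s^{-1}$ for all $s\in T$. As the function $t$ takes finitely many values, the conjugacy class of $t(x)$ is finite. The function $t$ is constant on the orbit of $x$ under the centralizer of this class, and that orbit is dense. So $t$ is constant, and its value is central. Thus $\Inn(X)\le\Lambda$, and Theorem \ref{select} gives (4).
\end{proof}

The finite minimal flows are the coset spaces $T/T_0$ with $T_0$ of finite index. They contribute only the groups $N_T(T_0)/T_0$. So, for example, a countable group is the (virtual) automorphism group of a minimal $\Z$-flow iff it is finite cyclic or has a central element of infinite order.

\section{Countability of the acting group is necessary}\label{sec-unc}

\begin{thm}\label{unc}
There are a discrete group $T$ of cardinality $2^{\aleph_0}$ and a metrizable minimal $T$-flow which has no metrizable SR extension.
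\end{thm}

Let $\mathsf W$ be the generalized Wa\.zewski dendrite whose branch points have orders $3,4,5,\dots$, with each order occurring on every arc. Let $\Br$ be the countable set of its branch points. We write $o(d)$ for the order of $d$, and call the components of $\mathsf W\setminus\{d\}$ the \emph{branches} at $d$.

Let $T=\Homeo(\mathsf W)$. This group has a Polish topology in which the pointwise stabilizers $T_{(E)}$ of finite sets $E\subseteq\Br$ form a base at the identity. Call a finite set $E\subseteq\Br$ a \emph{subtree} if it contains the median of any three of its points. We use the following homogeneity property \cite[Proposition 6.1]{DM}.
\begin{enumerate}
\item[(H)] A bijection between two subtrees which preserves betweenness and the function $o$ extends to an element of $T$.
\end{enumerate}

For an open set $O$, let $T[O]$ be the group of homeomorphisms which are the identity outside $O$. Disjoint connected open subsets $O_n$ of a dendrite form a null sequence, so the full product $\prod_nT[O_n]$ is a subgroup of $T$.

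The proof of the next lemma follows the method of Rosendal and Solecki \cite{RS}. For the dendrite whose branch points have infinite order, the corresponding result is due to Duchesne \cite{D}.

\begin{lem}\label{auto}
Every action of $T$ by homeomorphisms of a compact metric space is continuous for the Polish topology of $T$.
\end{lem}

\begin{proof}
By \cite[Proposition 2]{RS}, it suffices to prove the following: if $V\ni e$ is a symmetric set and $T=\bigcup_{j\in\N}k_jV$, then $V^{60}$ is a neighborhood of $e$. By Baire's theorem, there is a nonempty subtree $E$ such that $V^2\cap T_{(E)}$ is dense in $T_{(E)}$.

For distinct $x,y\in\Br$, let $\mathsf W(x,y)$ be the component of $\mathsf W\setminus\{x,y\}$ which contains the open arc $(x,y)$. Call it an \emph{interval}. Its \emph{subintervals} are the sets $\mathsf W(x',y')$ with $x',y'\in(x,y)$. By (H), an element of $T[J]$ can move any subinterval of an interval $J$ into any other.

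\medskip
{\bf Claim 1:} Disjoint intervals $I_n$ have subintervals $I'_n$ such that $\prod_nT[I'_n]\subseteq V^8$.

\medskip
Choose disjoint subintervals $I_n^j$, $j\in\N$, of each $I_n$. Put $\Pi_j=\prod_nT[I^j_n]$ and $\Pi=\prod_j\Pi_j$. For some $j$ the set $k_jV\cap\Pi$ projects onto $\Pi_j$, since otherwise a diagonal element of $\Pi$ would lie in no $k_jV$. Then $V^2\cap\Pi$ also projects onto $\Pi_j$.

Repeat the argument inside the intervals $I^j_n$. We obtain subintervals $J_n$ such that every $h\in\prod_nT[J_n]$ agrees on $\bigcup_nJ_n$ with some $\hat h\in V^2\cap\Pi_j$. Given also $g\in\prod_nT[J_n]$, take $\hat g\in V^2\cap\Pi$ projecting to $g$ in $\Pi_j$. Comparing supports gives $[g,h]=[\hat g,\hat h]\in V^8$.

Finally, choose a subinterval $I'_n$ of $J_n$ and $s_n\in T[J_n]$ such that the sets $s_n^mI'_n$, $m\ge0$, are disjoint. Each $g\in T[I'_n]$ is the commutator of $\prod_{m\ge0}s_n^mgs_n^{-m}$ and $s_n$. This proves Claim 1.

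\medskip
The set $\mathsf W\setminus E$ has finitely many components, each with one or two boundary points. In each component with one boundary point, choose a point $c$ of order $3$. Let $C_c$ be the union of the two branches at $c$ which miss $E$. Let $E'$ be $E$ together with these points. Then
$$T_{(E')}=\prod_{I\in\mathcal I}T[I]\times\prod_cT[C_c],$$
where $\mathcal I$ is a finite family of disjoint intervals.

\medskip
{\bf Claim 2:} Let $J_n$, $n\in\N$, be disjoint subintervals of members of $\mathcal I$, and let $I_n$ be a subinterval of $J_n$. Then $\prod_nT[I_n]\subseteq V^{24}$.

\medskip
Take $I'_n$ from Claim 1, and take $s_n\in T[J_n]$ with $s_nI_n\subseteq I'_n$. For real $\alpha>0$ put $g_\alpha=\prod_ns_n^{\lfloor\alpha n\rfloor}$. There are $\alpha>\beta$ such that $g_\alpha$ and $g_\beta$ lie in the same set $k_jV$. The element $g_\beta^{-1}g_\alpha\in V^2$ maps $I_n$ into $I'_n$ for all $n$ beyond some $n_0$. Hence $\prod_{n>n_0}T[I_n]\subseteq V^{12}$.

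Some element of $T_{(E)}$ moves the endpoints of the finitely many remaining intervals so that each of them lands inside one of the $I'_n$. By density, some element of $V^2$ does the same. So $\prod_{n\le n_0}T[I_n]\subseteq V^{12}$, which proves Claim 2.

\medskip
Let $I=\mathsf W(a,b)\in\mathcal I$ and $g\in T[I]$. Choose an increasing sequence $(x_n)_{n\in\Z}$ of points of order $3$ on the arc $(a,b)$, tending to $a$ and to $b$, with $x_{n-1}<gx_n<x_{n+1}$. By (H) there is
$$g'\in\prod_nT[\mathsf W(x_{5n-1},x_{5n+2})]$$
which agrees with $g$ on each $\mathsf W(x_{5n},x_{5n+1})$. Then $g'^{-1}g$ is the identity on these last intervals. So both $g'$ and $g'^{-1}g$ belong to products of the kind considered in Claim 2. Doing this in all members of $\mathcal I$ at once gives $\prod_{I\in\mathcal I}T[I]\subseteq V^{48}$.

Lastly, let $I_c\in\mathcal I$ be the interval ending at $c$, and take subintervals $I'_c$ as in Claim 1. Choose a point $c'\in I'_c$ of order $3$, off the arc joining the endpoints of $I_c$. By (H) and density, some element of $V^2\cap T_{(E)}$ maps every $c$ to $c'$. It maps $C_c$ into $I'_c$, so $\prod_cT[C_c]\subseteq V^{12}$. Thus $T_{(E')}\subseteq V^{60}$.
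\end{proof}

Let $X$ be the space of families $x=(x_d)_{d\in\Br}$ such that each $x_d$ is a bijection from $\{0,\dots,o(d)-1\}$ onto the set of branches at $d$, and
$$x_d(0)\cap x_{d'}(0)\ne\emptyset\qquad(d,d'\in\Br).$$
One should think of $x_d(0)$ as the direction of a root. The space $X$ is a closed subset of a countable product of finite sets, and $T$ acts on it by $(tx)_{td}(i)=t(x_d(i))$.

The flow $X$ is minimal. To see this, let $x,x'\in X$ and let $E\subseteq\Br$ be finite. The branches $x_d(0)$, $d\in E$, meet pairwise, so they have a nonempty open intersection. Choose in it a branch point $r$ off the arcs spanned by $E$. Enlarge $E\cup\{r\}$ to a subtree which has $r$ as a leaf and meets every branch at every point of $E$.

Root this subtree at $r$. At each vertex, give the branches leading away from the root distinct positive labels, using $x_d$ for $d\in E$. We can copy this labelled tree into $(\mathsf W,x')$ one vertex at a time, starting from the root. This is possible because every branch contains points of every order, and every $d'\in x'_d(i)$ with $i\geq1$ satisfies $d\in x'_{d'}(0)$. By (H), there is $t\in T$ such that $tx'$ agrees with $x$ on $E$.

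Kwiatkowska \cite[Section 3]{Kw} proved that these finite labelled rooted trees form a Ramsey class, whose Fra\"iss\'e limit is an expansion of $\Br$. In our notation the limit is a point $x^*\in X$, and it has the following two properties.
\begin{enumerate}
\item[(K1)] The stabilizer $T^*$ of $x^*$, as a Polish group, has a fixed point in each of its continuous flows.
\item[(K2)] For each finite $E\subseteq\Br$ there is a neighborhood $O$ of $x^*$ such that $tx^*\in O$ implies $t\in T_{(E)}T^*$.
\end{enumerate}
Property (K1) is the Ramsey property, translated by \cite{KPT}. Property (K2) is the homogeneity of the limit, applied to a finite rooted subtree containing $E$.

\begin{proof}[Proof of Theorem \ref{unc}]
For distinct $a,b\in\Br$, let $O_{a,b}\subseteq X$ be the open set of all $x$ such that $a\in x_d(1)$ and $b\in x_d(2)$ for some branch point $d$ on the arc $(a,b)$. Such a witness $d$ is unique. More generally, there is at most one $d\in(a,b)$ for which $x_d(0)$ contains neither $a$ nor $b$, since any two branches $x_d(0)$ meet. The indicators of the sets $O_{a,b}$ form a countable invariant family. Let $X'$ be the metrizable extension given by Lemma \ref{cont}.

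Suppose that $Y$ is a metrizable SR extension of $X'$, and let $\pi:Y\to X$ be the composite map. By Lemma \ref{auto}, the action on $Y$ is continuous. By (K1), $T^*$ fixes some $y\in\pi^{-1}(x^*)$. If $t_ny$ converges to a point of $\pi^{-1}(x^*)$, then $t_nx^*\to x^*$, and (K2) gives $t_ny\to y$. Since the orbit of $y$ is dense, $\pi^{-1}(x^*)=\{y\}$.

By (F2), the flows $X$ and $Y$ have the same Ellis group. As $Y$ is SR, (F4) shows that every automorphism of $X$ lifts to $Y$.

For $J\subseteq\{3,4,\dots\}$, let $\sigma_J$ be the automorphism of $X$ which exchanges the labels $1$ and $2$ at all points $d$ with $o(d)\in J$. Let $\tilde\sigma_J$ be its lift. Fix $a$ and $b$, and let $C\subseteq Y$ be the clopen set on which the continuous extension of $1_{O_{a,b}}\circ\pi$ equals $1$.

Let $O^m$ be the nonempty open set of points of $O_{a,b}$ whose witness has order $m$. The open set $\sigma_JO^m$ is contained in $O_{a,b}$ if $m\notin J$, and it is disjoint from $O_{a,b}$ if $m\in J$. So $\tilde\sigma_J^{-1}C$ contains $\pi^{-1}O^m$ in the first case, and misses it in the second.

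The clopen sets $\tilde\sigma_J^{-1}C$ are therefore pairwise distinct. But a compact metrizable space has only countably many clopen sets. Hence $X'$ has no metrizable SR extension.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Does Zucker's question have a positive answer for uncountable groups? Theorem \ref{unc} concerns only semi-regularity.
\item If $T$ is countable and only coalescence is required, can the extension in Theorem \ref{main} be taken almost one-to-one?
\item Which uncountable Polish groups are automorphism groups of metrizable SR minimal $\Z$-flows?
\end{enumerate}

\end{document}
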